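\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand*{\bN}{\mathbb{N}}
\newcommand*{\bZ}{\mathbb{Z}}
\newcommand*{\bS}{\mathbb{S}}
\newcommand*{\pt}{\mathrm{pt}}
\newcommand*{\Type}{\mathrm{Type}}
\newcommand*{\GType}{\mathrm{GType}}
\newcommand*{\MType}{\mathrm{MType}}
\newcommand*{\SST}{\mathrm{SST}}
\newcommand*{\cS}{\mathcal{S}}
\newcommand*{\cM}{\mathcal{M}}
\newcommand*{\cG}{\mathcal{G}}
\newcommand*{\cD}{\mathcal{D}}
\newcommand*{\blank}{{-}}
\DeclarePairedDelimiter\trunc{\lVert}{\rVert}
\DeclareMathOperator\Map{Map}
\DeclareMathOperator\Fr{Fr}
\DeclareMathOperator\Del{Del}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Compl{Compl}
\DeclareMathOperator\Fin{Fin}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
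\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Higher Monoids in Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We extend the stabilization theorem of homotopy type theory from
  higher groups to higher monoids. Assuming the axiom of choice, but no
  new rules, we construct the type of $k$-tuply monoidal $n$-groupoids
  for variable $n$ and $k$. We show that forgetting the last of $k+1$
  multiplications is an $(n-k)$-truncated map, hence an equivalence when
  $k\ge n+2$, and that this bound is optimal. The main tool is a
  geometric realization of semisimplicial sets, which is built from
  acyclic groups and needs no choice. For higher groups we also go
  beyond the stable range without choice: one more delooping always
  amounts to an explicit finite tower of data.
\end{abstract}

\section{Introduction}

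\begin{table}
  \caption{\label{tab:periodic}The first $k$-tuply monoidal $n$-groupoids.}
  \centering\small
  \begin{tabular}{clll} \toprule
    $k\setminus n$ & $0$ & $1$ & $2$ \\ \midrule
    $0$ & pointed set & pointed groupoid & pointed $2$-groupoid \\
    $1$ & monoid & monoidal groupoid & monoidal $2$-groupoid \\
    $2$ & commutative monoid & braided groupoid & braided $2$-groupoid \\
    $3$ & (stable) & symmetric groupoid & sylleptic $2$-groupoid \\
    $4$ & (stable) & (stable) & symmetric $2$-groupoid \\ \bottomrule
  \end{tabular}
\end{table}

The periodic table of Baez and Dolan~\cite{BD} arranges $n$-groupoids by
the number $k$ of compatible multiplications they carry, as in
Table~\ref{tab:periodic}. Their stabilization hypothesis says that each
column is constant from row $n+2$ on. In set-based homotopy theory this
is a theorem~\cite{HA,GH,Batanin}.

In homotopy type theory (HoTT), Buchholtz, van Doorn and Rijke proved it
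for higher \emph{groups}~\cite[Theorem~6]{BDR}. They represent a group
by its delooping, so that no coherence law has to be written down.
W\"arn~\cite{Warn1} gave a second proof, which also covers the last step
before the stable range, and central types were shown to be infinite
loop types in~\cite{BCFR}. All of these results need inverses. A monoid
has no delooping to represent it, and \cite[\S9]{BDR} leaves open whether
the type of higher monoids can be defined at all. The same difficulty
arises for semisimplicial types, which are still an open problem in the
type theory of the HoTT book~\cite{Buchholtz,Altenkirch}. The known
solutions change the rules of the theory~\cite{ACKS,AFS,KS}.

In this paper we keep the rules and assume the axiom of choice, a mere
proposition that holds in the simplicial set model. We construct a type
$(n,k)\MType$ of higher monoids, where $n$ and $k$ are variables of type
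$\bN$. Its group-like elements are the higher groups of~\cite{BDR}. We
prove that the forgetful map
\[
  F : (n,k+1)\MType \to (n,k)\MType
\]
is $(n-k)$-truncated (Theorem~\ref{thm:stabilization}). For $k\ge n+2$
this is the stabilization theorem without the hypothesis of inverses,
and for every smaller $k$ the bound is optimal.

The connectivity estimate behind this is classical. What is new is the
passage from simplicial sets to types. Even with choice it is not
evident how to turn a Kan complex into a type, since attaching simplices
in all dimensions is itself a coherence problem. We solve it by
replacing each simplex with an acyclic $1$-type. Diagrams of $1$-types
need only finitely many laws, and being constant on an acyclic type is a
proposition. This gives a realization functor in HoTT without any axiom
(Theorem~\ref{thm:realization}). With choice, it takes the Kan complex
of $n$-truncated Kan complexes to the universe of $n$-types
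(Theorem~\ref{thm:hh}).

For groups we can also improve on~\cite{BDR} without choice. In
Section~\ref{sec:groups} we define types $A_m(X)$ of partial deloopings,
and show that $m$ levels determine the step from row $k$ to row $k+1$ as
soon as $m(k+1)\ge n+3$. The stabilization theorem of~\cite{BDR} is the
case $m=1$.

The idea of building spaces from acyclic groups is due to Kan and
Thurston~\cite{KT}, and our cell-by-cell version descends
from~\cite{BDH,Maunder}. Acyclic types were brought to HoTT
in~\cite{BJR}. The tower in Section~\ref{sec:groups} adapts Stasheff's
projective spaces~\cite{Stasheff} and Rijke's join
construction~\cite{Rijke}. Its second level is the type of pointed
torsors of~\cite{Warn1}. That paper also announces an infinitary
description of higher groups, which we have not seen and which may
overlap with Section~\ref{sec:groups}.

\section{Preliminaries}

We use the type theory of~\cite{Book} and the notation of~\cite{BDR}.
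Thus $(x:A)\to B(x)$ and $(x:A)\times B(x)$ are the dependent function
and pair types, and for $n,k\ge0$ we write $(n,k)\GType$ for the type of
pointed, $(k-1)$-connected, $(n+k)$-truncated types $B^kG$. It is an
$(n+1)$-type~\cite[Corollary~2]{BDR}, and the forgetful map
$(n,k+1)\GType\to(n,k)\GType$ is $\Omega$.

A map is $n$-connected or $n$-truncated if its fibers are, and a level
below $-2$ is to be read as $-2$. A map is \emph{$\infty$-connected} if
it is $n$-connected for all $n$, or equivalently, if it is bijective on
$\pi_0$ and on all homotopy groups. \emph{Whitehead's principle} says
that such maps are equivalences. It is a theorem for maps between
truncated types~\cite[\S8.8]{Book}. A map is \emph{constant} if it comes
with a point $z$ and a homotopy to $\lambda x.z$.

We use flattening and descent for pushouts freely. A map of $1$-types is
\emph{faithful} if it is injective on loops at every point, that is,
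$0$-truncated. Sequential colimits commute with identity
types~\cite{SDR}. Hence a sequential colimit of $1$-types is a $1$-type,
and its inclusions are faithful if the transition maps are. For pushouts
we have the following result.

\begin{theorem}[W\"arn~\cite{Warn2}]\label{thm:warn}
  The pushout of a span of $1$-types and faithful maps is a $1$-type.
\end{theorem}

A type is \emph{acyclic} if its suspension is contractible. A map
$A\to B$ is an \emph{epimorphism} if precomposition
$(B\to Z)\to(A\to Z)$ is an embedding for all $Z$. By~\cite[\S2]{BJR},
the epimorphisms are the maps with acyclic fibers, and they are stable
under composition and pushout. In particular, for a map out of an
acyclic type, being constant is a proposition. Since a pullback of
embeddings is an embedding, a map of spans whose three components are
epimorphisms induces an epimorphism of pushouts.

In Sections~\ref{sec:hh} and~\ref{sec:monoids}, and only there, we
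assume the \emph{axiom of choice} for families of arbitrary types: for
every set $I$ and every $Y:I\to\Type$,
\begin{equation}\tag{AC}
  \bigl((i:I)\to\trunc{Y\,i}_{-1}\bigr)\to\trunc{(i:I)\to Y\,i}_{-1}.
\end{equation}
This implies excluded middle, and it implies that homotopy groups commute
with products over sets. Applied to the fibers of $A\to\trunc A_0$, it
shows that every type $A$ merely admits a surjection from a set. We also
get dependent choice for a relation on any type: cover the type by a
set, choose a successor for each element of the set, and iterate.

Under (AC) the cumulative hierarchy of a universe is a model of
ZFC~\cite[\S10.5]{Book}, and every set in the universe is merely
equivalent to one of its elements, by well-ordering. So the classical
theory of simplicial sets and quasi-categories is available \emph{as a
theory of sets}. We always take the small Kan complexes to lie in the
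cumulative hierarchy, so that they form a large set.

\section{Acyclic groups}

In this section we embed any group in an acyclic one. Classically this
goes back to~\cite{KT,BDH}. Our proof combines the infinite-sum trick
of~\cite{Wagoner,HM} with the commutator argument from the group
completion theorem~\cite{RW}. It uses no homology, so it needs neither
choice nor Whitehead's principle.

\begin{lemma}\label{lem:swindle}
  For every pointed, connected $1$-type $P$ we can construct a pointed,
  connected $1$-type $P'$ and a faithful pointed map $i:P\to P'$ such
  that $\Sigma i$ is constant.
\end{lemma}
\begin{proof}
  Consider the $1$-type of sets labeled in $P$, that is, pairs of a set
  $S$ and a map $S\to P$. Let $o$ be $\bN$ with all labels equal to
  $\pt$, and let $W$ be the connected component of $o$. We may take $W$
  to be small, since its loop group is. Disjoint union gives an
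  associative and commutative operation $\oplus$ on $W$. Taking $\bN$
  copies gives a map $\omega:W\to W$, and a bijection $\bN+1\simeq\bN$
  gives
  \begin{equation}\label{eq:swindle}
    (a:W)\to\omega a\oplus a=\omega a.
  \end{equation}
  Put $r(a):=a\oplus o$, and let $P'$ be the colimit of
  $W\xrightarrow{r}W\xrightarrow{r}\cdots$, with inclusions $\iota_j$.
  Adjoining to $o$ one element with label $p$ defines a faithful pointed
  map $P\to W$. It lands in $W$ because $P$ is connected. Let $i$ be its
  composite with $\iota_0$. Since $r$ is faithful, so is $i$.

  For $b:W$, the map $b\oplus\blank$ commutes with $r$ by associativity.
  It therefore induces $L_b:P'\to P'$ with
  $L_b(\iota_jx)=\iota_j(b\oplus x)$. Let $Z$ be the type of paths
  between the poles of $\Sigma P'$, which is equivalent to a loop type.
  We claim that precomposition with $L_b$ is an equivalence of
  $P'\to Z$.

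  This is a proposition and $W$ is connected, so we may take $b=o$.
  Commutativity identifies $o\oplus\blank$ with $r$. Under this
  identification, the homotopy that commutes $o\oplus\blank$ with $r$
  becomes the loop $\beta:r\circ r=r\circ r$ that exchanges the two
  copies of $o$ in $(a\oplus o)\oplus o$. Up to associativity, $\beta$
  is the image of the exchange $t:o\oplus o=o\oplus o$ under the map
  $c\mapsto(\blank\oplus c)$. Now $t$ is a commutator. Indeed, we can
  write $\bN+\bN$ as $\bN\times\Fin4$ so that $t$ acts as $(12)(34)$ on
  each block, and this is the commutator of $(12)$ and $(13)(24)$.

  The type $P'\to Z$ is the limit of the tower of copies of $Z^W$ along
  $r^*$. On it, $L_o^*$ is induced by the maps $r^*$, with squares
  filled by $\beta^*$. Here $\beta^*$ is a loop in $Z^W\to Z^W$. That is
  a loop type, so its fundamental groups are abelian, and the commutator
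  $\beta^*$ is merely equal to the constant loop. With constant fillers
  the induced map is inverse to the shift of the tower. This proves the
  claim.

  Let $f:P'\to Z$ be the meridian map. The claim gives maps
  $g_b:P'\to Z$, for all $b:W$, with $g_b\circ L_b=f$.
  By~\eqref{eq:swindle} we have, for all $a:W$,
  \[
    f(\iota_0a)
    =g_{\omega a}\bigl(\iota_0(\omega a\oplus a)\bigr)
    =g_{\omega a}\bigl(\iota_0(\omega a)\bigr)
    =g_{\omega a}\bigl(\iota_1(\omega a\oplus o)\bigr)
    =f(\iota_1o).
  \]
  So $f\circ\iota_0$ is constant. Hence $\Sigma\iota_0$ is constant, and
  so is $\Sigma i$.
\end{proof}

\begin{proposition}\label{prop:acyclic}
  For every pointed, connected $1$-type $P$ we can construct a faithful
  map from $P$ to a pointed, connected, acyclic $1$-type.
\end{proposition}
\begin{proof}
  Take the colimit of $P\to P'\to P''\to\cdots$. Its suspension is a
  sequential colimit of pointed types along constant maps, and is
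  therefore contractible.
\end{proof}

\section{Geometric realization}

A semisimplicial set $K$ consists of sets $K_m$ with the usual face
maps. We identify $K_m$ with the set of maps $\Delta^m\to K$ from the
representable semisimplicial set. A \emph{cofibration} is a levelwise
injection with decidable image.

We first build a functor from semisimplicial sets to $1$-types. Such a
\emph{functor} acts on objects and maps, and it preserves identities and
composition up to specified homotopies that satisfy the unit and
associativity laws. These laws are propositions, so no further coherence
is needed, and the same goes for natural transformations. Functors are
closed under products, under sequential colimits, and under those
pushouts whose values are $1$-types. For the colimits, the maps and
homotopies come from the universal property, and the laws need only be
checked on point constructors.

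We define functors $T_m$ by recursion on $m:\bN$, together with proofs
that $T_m\Delta^j$ is pointed and connected for all $j$ when $m\ge2$.
Let $T_0K$ be empty. Given $T_m$, put $P_m:=T_m\Delta^m$, and take a
faithful map $c_m:P_m\to C_m$ to a pointed, connected, acyclic $1$-type.
For $m\le1$ the type $P_m$ is a set and we take $C_m:=1$. For $m\ge2$ we
use Proposition~\ref{prop:acyclic}. Let $T_{m+1}K$ be the pushout of
\begin{equation}\label{eq:span}
  T_mK\times C_m\longleftarrow K_m\times P_m\longrightarrow K_m\times C_m,
\end{equation}
where $(\sigma,p)$ goes to $((T_m\sigma)\,p,\,c_mp)$ on the left and to
$(\sigma,c_mp)$ on the right.

The left map is natural in $K$ by the functor laws for $T_m$. Both maps
are faithful, because their second components are. (This is the purpose
of the factor $C_m$ on the left: $T_m\sigma$ itself need not be
faithful.) So $T_{m+1}$ is a functor by Theorem~\ref{thm:warn}. We have
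$T_1K=K_0$, and $T_2K$ is the graph of vertices and edges of $K$. Thus
$T_2\Delta^j$ is pointed and connected. Each later step multiplies by a
pointed, connected type and attaches connected types along inhabited
ones, so this property persists.

The base point of $C_m$ gives a natural map $T_mK\to T_{m+1}K$. We let
$TK$ be the sequential colimit.

\begin{lemma}\label{lem:T}
  The type $T\Delta^m$ is acyclic. The functor $T$ preserves sums over
  sets, sequential colimits, and pushouts along cofibrations.
\end{lemma}
\begin{proof}
  For $K=\Delta^m$ the span~\eqref{eq:span} is
  $P_m\times C_m\leftarrow P_m\to C_m$. It maps by three epimorphisms to
  $P_m\leftarrow P_m\to1$, whose pushout is contractible. So
  $T_{m+1}\Delta^m$ is acyclic. For $j>m$ we have
  $T_{j+1}\Delta^m\simeq T_j\Delta^m\times C_j$, which is again acyclic.
  Since suspension commutes with sequential colimits, $T\Delta^m$ is
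  acyclic.

  The functor $K\mapsto K_m$ takes the three kinds of colimits to
  colimits of types. Colimits commute with each other and with
  multiplication by a fixed type. So every $T_m$ preserves these
  colimits, by induction, and hence so does $T$.
\end{proof}

\begin{definition}
  The \emph{realization} $RK$ is the pushout of
  \[
    TK\longleftarrow(m:\bN)\times K_m\times T\Delta^m
    \longrightarrow(m:\bN)\times K_m,
  \]
  where the left map is given by $T\sigma$ for $\sigma:K_m$, and the
  right map is the projection.
\end{definition}

Since $T\Delta^m$ is acyclic, $TK\to RK$ is an epimorphism. More
precisely, for every type $Z$,
\begin{equation}\label{eq:up}
  (RK\to Z)\simeq
  \{\,f:TK\to Z\mid f\circ T\sigma\text{ is constant for every simplex }\sigma\,\}.
\end{equation}
The condition on the right is a proposition, and it is preserved by
precomposition with $Tg$ for any semisimplicial map $g$. So $Tg$
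descends uniquely to a map $Rg$. Moreover, \eqref{eq:up} says that
homotopies of any order between maps out of $RK$ can be constructed
after restriction to $TK$. There all coherence laws hold, because $T$
takes values in $1$-types. Hence $R$ takes commuting squares, cubes, and
diagrams of any other fixed finite shape to coherent diagrams of types.

\begin{theorem}[Realization]\label{thm:realization}
  The type $R\Delta^m$ is contractible for all $m$. Furthermore, $R$
  preserves sums over sets, sequential colimits, and pushouts along
  cofibrations.
\end{theorem}
\begin{proof}
  For $K=\Delta^m$ the condition in~\eqref{eq:up} just says that $f$ is
  constant. So $(R\Delta^m\to Z)\simeq Z$ by the inclusion of constant
  maps, for all $Z$.

  Now let $K$ be one of the listed colimits. By Lemma~\ref{lem:T}, a map
  $TK\to Z$ is the same as a cocone on the image of the diagram under
  $T$. Every simplex of $K$ merely comes from an object of the diagram.
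  So the map satisfies the condition in~\eqref{eq:up} if and only if
  each component of the cocone does. This is the required universal
  property.
\end{proof}

The construction works in every universe, with the same types $C_m$. We
shall apply it to large semisimplicial sets as well.

\section{The homotopy hypothesis}\label{sec:hh}

From here until the end of Section~\ref{sec:monoids} we assume (AC). For
a simplicial set $K$ we write $RK$ for the realization of its underlying
semisimplicial set, degenerate simplices included. All injections are
now cofibrations, so $R$ preserves sums, sequential colimits, and
pushouts along injections. We write $\Delta[m]$ for the simplicial
$m$-simplex, and refer to~\cite{GJ} for the Kan--Quillen model
structure.

We shall use \emph{cell induction}. Suppose a class of simplicial sets
contains the simplices and is closed under sums and under pushouts along
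injections. Suppose it also contains $K$ whenever it contains the domain
of a surjective weak equivalence onto $K$. Then it contains every $K$.
Indeed, it contains the finite-dimensional ones, by induction on the
dimension, and hence the mapping telescope of the skeleta of $K$.

\begin{lemma}\label{lem:we}
  Realization takes weak equivalences to equivalences, and there is a
  natural bijection $\pi_0K\simeq\pi_0RK$.
\end{lemma}
\begin{proof}
  For a semisimplicial set $X$, let $X^\triangleright$ be its cone. It
  has a new last vertex $v$, and a new simplex $x*v$ for each simplex
  $x$ of $X$. Attaching $j$-simplices to $X$ changes $X^\triangleright$
  by a pushout along copies of
  $(\partial\Delta^j)^\triangleright\to\Delta^{j+1}$. By
  Theorem~\ref{thm:realization} and induction on the dimension,
  $R(X^\triangleright)$ is contractible for finite-dimensional $X$, and
  hence for all $X$. The semisimplicial set underlying $\Delta[m]$ is a
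  retract of its cone: send $v$ to the vertex $m$ and
  $(x_0,\dots,x_j)*v$ to $(x_0,\dots,x_j,m)$. So $R\Delta[m]$ is
  contractible.

  A horn of $\Delta[m]$ is obtained from its apex by filling horns of
  smaller simplices. By induction, $R$ inverts all horn inclusions.
  Every trivial cofibration is a retract of a countable composite of
  pushouts of sums of these, so $R$ inverts trivial cofibrations. A weak
  equivalence factors as a trivial cofibration followed by a trivial
  fibration, and the latter has a section that is a trivial cofibration.

  Since $R\Delta[1]$ is connected, the vertices define a natural map
  $\pi_0K\to\pi_0RK$. It is a bijection by cell induction.
\end{proof}

In particular, a proposition about the points of $RK$ can be checked at
the vertices of $K$. Also, $R\,\partial\Delta[j]\simeq\bS^{j-1}$, since
$\partial\Delta[j]$ is the union of a horn and a face along
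$\partial\Delta[j-1]$.

For a Kan fibration $E\to K$ and a point $b:RK$, write $E[b]$ for the
fiber of $RE\to RK$ at $b$. For a vertex $v$, write $E_v$ for the
simplicial fiber.

\begin{lemma}\label{lem:fibration}
  For a Kan fibration $E\to K$, the map $RE_v\to E[v]$ is an equivalence
  for every vertex $v$. Realization preserves all pullbacks of Kan
  fibrations.
\end{lemma}
\begin{proof}
  Call $K$ \emph{good} if the first statement holds for all Kan
  fibrations over $K$. If $K'$ and $K$ are good, then $R$ preserves
  pullbacks of Kan fibrations along any map $K'\to K$, as we see by
  comparing fibers at the vertices of $K'$. So it suffices to show that
  every $K$ is good, and we use cell induction.

  Weak equivalences are stable under pullback along Kan fibrations. With
  Lemma~\ref{lem:we}, this settles the case of a simplex and the case of
  a surjective weak equivalence. The case of sums is clear. Suppose that
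  $K$ is the pushout of good simplicial sets $K_1\leftarrow K_0\to K_2$,
  with one map injective. Then $E$ is the pushout of its restrictions to
  these. Realizing, we get a cube whose top and bottom are pushouts, and
  whose faces over $RK_0\to RK_1$ and $RK_0\to RK_2$ are pullbacks. By
  descent the other two vertical faces are pullbacks. Every vertex of
  $K$ comes from $K_1$ or $K_2$, so $K$ is good.
\end{proof}

\begin{corollary}\label{cor:pi}
  Let $L$ be a Kan complex. Then $R(K\times L)\simeq RK\times RL$ for
  all $K$, and there are natural bijections
  $\pi_j(L,v)\simeq\pi_j(RL,v)$. For any set-indexed family of Kan
  complexes, the map $R(\prod_iL_i)\to\prod_iRL_i$ is
  $\infty$-connected.
\end{corollary}
\begin{proof}
  The first claim is Lemma~\ref{lem:fibration} for $L\to\Delta[0]$.
  Applied to the path fibration, the lemma gives
  $R(\Omega L)\simeq\Omega(RL)$. Iterating and taking $\pi_0$ gives the
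  second claim. The third follows, since by (AC) homotopy groups commute
  with products on both sides.
\end{proof}

Next we compare function spaces.

\begin{lemma}\label{lem:exp}
  Let $L$ be a Kan complex and let $u:RL\to Z$ be $\infty$-connected.
  For every simplicial set $K$, the map
  \[
    \theta_K:R(L^K)\to(RK\to Z)
  \]
  obtained from $R(L^K)\times RK\simeq R(L^K\times K)\to RL\to Z$ is
  $\infty$-connected.
\end{lemma}
\begin{proof}
  We use cell induction. Both sides invert weak equivalences in $K$, and
  $\theta_{\Delta[0]}$ is $u$. For sums we use Corollary~\ref{cor:pi},
  and the fact that $\infty$-connected maps are closed under products
  over sets, by (AC). Both sides take a pushout along an injection to a
  pullback, the left side by Lemma~\ref{lem:fibration}. Each fiber of
  the induced map of pullbacks is a pullback of three fibers, and a
  pullback of $\infty$-connected types is $\infty$-connected.
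\end{proof}

\begin{lemma}\label{lem:approx}
  For every small type $Z$ there merely exist a small Kan complex $L$
  and an $\infty$-connected map $RL\to Z$.
\end{lemma}
\begin{proof}
  Suppose given a small simplicial set $K$ and a map $u:RK\to Z$. Choose
  a set that surjects onto the type of quadruples $(j,g,z,h)$, where
  $g:\partial\Delta[j]\to K$ is simplicial, $z:Z$, and $h$ is a homotopy
  from $u\circ Rg$ to $\lambda x.z$. For each element of this set,
  attach a $j$-simplex along $g$, and extend $u$ over it using $z$ and
  $h$. Then fill all horns, which does not change the realization.
  Starting from the empty simplicial set, we iterate this step by
  dependent choice. The union is a Kan complex $L$ with a map
  $u:RL\to Z$.

  A map from $\bS^{j-1}$ to the fiber of $u$ at $z$ consists of a map
  $R\,\partial\Delta[j]\to RL$ and a homotopy $h$ as above. By
  Lemma~\ref{lem:exp} for the identity of $RL$, the former is merely of
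  the form $Rg$. The simplicial map $g$ factors through a finite stage,
  and the simplex attached at the next stage makes the given map
  constant. This holds for all $j\ge0$, so every fiber of $u$ is
  $\infty$-connected.
\end{proof}

Let $\cS$ be the quasi-category of small Kan complexes. Let $U$ and
$\widetilde U$ be the maximal Kan complexes in $\cS$ and in the
quasi-category of its pointed objects. We recall that
$\widetilde U\to U$ is a Kan fibration with small fibers, that every
small Kan complex is equivalent to one of them, and that this fibration
is univalent (\cite[\S3.3.2, \S6.1.6]{HTT}; see also~\cite{KL}).
Univalence means the following. For a small Kan complex $L$, let
$Q\to U$ be the Kan fibration of fiberwise weak equivalences from
$U\times L$ to $\widetilde U$. Then $Q$ is contractible.

Write $U_n\subseteq U$ for the union of the components with
$n$-truncated fibers, and $\widetilde U_n$ for its preimage. Each type
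$\widetilde U[b]$ is merely equivalent to a small type, so by univalence
of $\Type$ we can regard it as small.

\begin{theorem}[Homotopy hypothesis]\label{thm:hh}
  For every $n\ge0$, the map
  \[
    \chi:RU_n\to\Type^{\le n},\qquad b\mapsto\trunc{\widetilde U[b]}_n,
  \]
  is $\infty$-connected, and so is the induced map
  $R\widetilde U_n\to\Type^{\le n}_\pt$. In particular,
  $\trunc{RU_n}_{n+1}\simeq\Type^{\le n}$. If Whitehead's principle
  holds, then $RU\simeq\Type$.
\end{theorem}
\begin{proof}
  Let $Z$ be an $n$-type. We show that the fiber of $\chi$ at $Z$ is
  $\infty$-connected. This is a proposition, so by
  Lemma~\ref{lem:approx} we may assume an $\infty$-connected map
  $RL\to Z$. Then $L$ is $n$-truncated by Corollary~\ref{cor:pi}, and
  $Z\simeq\trunc{RL}_n$.

  Take $Q$ as above, and note that it lies over $U_n$. The evaluation
  map $Q\times L\to\widetilde U$ gives, for each $b:RU_n$, a map
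  \[
    Q[b]\to\bigl(RL\to\chi(b)\bigr)\simeq\bigl(Z\to\chi(b)\bigr).
  \]
  We claim that it is an $\infty$-connected map onto the subtype of
  equivalences. It suffices to check this at a vertex $b$, say with
  fiber $L'$. The map $RL'\to\trunc{RL'}_n$ is $\infty$-connected by
  Corollary~\ref{cor:pi}. By Lemma~\ref{lem:fibration}, our map is the
  restriction of
  \[
    \theta_L:R\bigl((L')^L\bigr)\to\bigl(RL\to\trunc{RL'}_n\bigr)
  \]
  to the components of the weak equivalences. Comparing homotopy groups,
  we see that these are exactly the components that go to equivalences
  $Z\simeq\trunc{RL'}_n$. So the claim follows from
  Lemma~\ref{lem:exp}.

  Summing over $b$, we get an $\infty$-connected map from $RQ$ to the
  fiber of $\chi$ at $Z$. As $RQ$ is contractible, that fiber is
  $\infty$-connected.

  The pointed map is the composite
  \[
    (b:RU_n)\times\widetilde U[b]\to(b:RU_n)\times\chi(b)\to\Type^{\le n}_\pt
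  \]
  of a fiberwise $\infty$-connected map and a pullback of $\chi$.
  Finally, omitting all truncations in the argument shows that
  $RU\to\Type$ is $\infty$-connected.
\end{proof}

\section{Higher monoids}\label{sec:monoids}

Let $E_k$ be the little $k$-cubes operad. Let $\cM_{n,k}$ be the maximal
Kan complex in the quasi-category of $E_k$-algebras in small
$n$-truncated Kan complexes~\cite[\S5.1]{HA}. It is $(n+1)$-truncated.
Its definition is an explicit piece of set-level mathematics in which
$n$ and $k$ are ordinary variables.

\begin{definition}
  The type of \emph{$k$-tuply monoidal $n$-groupoids} is
  \[
    (n,k)\MType:=\trunc{R\cM_{n,k}}_{n+1}.
  \]
  The forgetful map $F:(n,k+1)\MType\to(n,k)\MType$ is induced by the
  inclusion $E_k\to E_{k+1}$. For $k\ge1$, an element is
  \emph{group-like} if it lies in the component of an algebra whose
  monoid $\pi_0$ is a group.
\end{definition}

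A classical construction is sometimes specified only up to a
contractible Kan complex $Q$ of choices. This does no harm, since $RQ$
is contractible, and so a map $Q\times K\to L$ determines a map
$RK\to RL$.

We first check that the definition extends the one in~\cite{BDR}.

\begin{proposition}\label{prop:compare}
  We have $(n,0)\MType\simeq\Type^{\le n}_\pt$, so every higher monoid
  has a carrier. For $k\ge1$, the subtype of group-like elements of
  $(n,k)\MType$ is equivalent to $(n,k)\GType$. These equivalences
  commute with the forgetful maps.
\end{proposition}
\begin{proof}
  Let $\cG_{n,k}\subseteq\widetilde U_{n+k}$ be the union of the
  components of the $(k-1)$-connected complexes. By
  Theorem~\ref{thm:hh} and Corollary~\ref{cor:pi}, we have an
  $\infty$-connected map $R\cG_{n,k}\to(n,k)\GType$. Its codomain is an
  $(n+1)$-type, so it is the $(n+1)$-truncation.

  An $E_0$-algebra is a pointed object, so $\cM_{n,0}\simeq\cG_{n,0}$.
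  For $k\ge1$, the recognition principle~\cite[Theorem~5.2.6.10]{HA}
  says that $\Omega^k:\cG_{n,k}\to\cM_{n,k}$ is an equivalence onto the
  group-like components. Under these equivalences the forgetful map is
  $\Omega:\cG_{n,k+1}\to\cG_{n,k}$. That map classifies the fiberwise
  loop complex of the universal pointed fibration. The fiberwise loop
  complex is a pullback of the fiberwise path fibration, so by
  Lemma~\ref{lem:fibration} it is realized by the family of loop types.
\end{proof}

\subsection{Stabilization}

We can now prove the main theorem. After the reduction in the first
paragraph, the proof is the classical estimate of a unit and a counit,
parallel to the one for groups in~\cite{BDR}.

\begin{theorem}[Stabilization]\label{thm:stabilization}
  Assume {\normalfont(AC)}. For all $n,k:\bN$, the forgetful map
  \[
    F:(n,k+1)\MType\to(n,k)\MType
  \]
  is $(n-k)$-truncated. In particular, it is an equivalence if
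  $k\ge n+2$.
\end{theorem}
\begin{proof}
  A map of truncated types is $t$-truncated if and only if it is
  injective on $\pi_{t+1}$ and bijective on $\pi_j$ for $j>t+1$, at all
  base points. (For $t=-2$ the first condition is void.) By
  Corollary~\ref{cor:pi}, the type $(n,k)\MType$ has the same homotopy
  groups as $\cM_{n,k}$, naturally. So it suffices to prove that the map
  of Kan complexes $\cM_{n,k+1}\to\cM_{n,k}$ is $(n-k)$-truncated.

  We work with algebras in $\cS$, and use the following facts
  from~\cite[Chapter~3, \S5.1.1]{HA}. The free $E_k$-algebra on $X$ is
  \[
    \Fr_kX=\coprod_r\bigl(E_k(r)\times X^r\bigr)_{h\Sigma_r},
  \]
  and each $E_k(r)$ is $(k-2)$-connected. Every algebra is the colimit
  of its simplicial bar resolution by free algebras, and simplicial
  colimits of algebras are computed on underlying spaces. The forgetful
  functor $F$ has a left adjoint $S$.

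  The unit $A\to FSA$ is $(k-2)$-connected. Indeed, for a free algebra
  it is the map $\Fr_kX\to\Fr_{k+1}X$, and $E_k(r)\to E_{k+1}(r)$ is
  $(k-2)$-connected. The general case follows because connected maps are
  closed under colimits. On underlying spaces the counit
  $\varepsilon:SFA\to A$ is a retraction of the unit of $FA$, so it is
  $(k-1)$-connected.

  Let $A$ and $B$ be $n$-truncated $E_{k+1}$-algebras. The action of $F$
  on the space of maps from $A$ to $B$ is precomposition with
  $\varepsilon$. By the bar resolution, this is a limit of the maps
  \[
    \Map(\Fr_{k+1}^jA,B)\to\Map(\Fr_{k+1}^jSFA,B),\qquad j\ge0.
  \]
  The functor $\Fr_{k+1}$ preserves $(k-1)$-connected maps. So each of
  these maps is $(n-k-1)$-truncated, and so is their limit. Since $F$
  reflects equivalences, the same holds on spaces of equivalences. This
  proves the theorem for $k\le n+1$, and it shows that $F$ is an
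  embedding for $k\ge n+2$.

  If $k\ge n+2$ and $A$ is an $n$-truncated $E_k$-algebra, then the unit
  of $A$ is $n$-connected. So $A$ is equivalent to $F$ applied to the
  $n$-truncation of $SA$. Hence $F$ is also surjective.
\end{proof}

\begin{proposition}\label{prop:sharp}
  If $k\le n+1$, then $F$ is not $(n-k-1)$-truncated.
\end{proposition}
\begin{proof}
  We give group-like examples, represented by pointed Kan complexes as
  in the proof of Proposition~\ref{prop:compare}. If $k=n+1$, the
  $(2k-1)$-truncation of $\bS^k\vee\bS^k$ has a non-zero Whitehead
  product. It is therefore not a loop space, and $F$ is not surjective.

  For $k\le n$, let $K:=K(\bZ^2,k+1)$, and let $w\in H^{2k+2}(K;\bZ)$ be
  the product of the two fundamental classes. It is non-zero, and its
  cohomology suspension vanishes. If $k=n$, then the fibers of
  $w,0:K\to K(\bZ,2k+2)$ have equivalent loop spaces, but only the first
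  has a non-zero Whitehead product. So $F$ is not injective on $\pi_0$.

  If $k<n$, let $B:=K\times K(\bZ,n+k+1)$. A pointed map $\phi$ from the
  first factor to the second gives the automorphism
  $(x,y)\mapsto(x,y+\phi x)$ of $B$, and the space of such $\phi$ is a
  retract of the space of pointed automorphisms. Thus $w$ gives a
  non-zero element of $\pi_{n-k-1}$ of the latter, and looping kills it.
  So $F$ is not injective on $\pi_{n-k}$.
\end{proof}

The stable range extends from $n$-groupoids to weak $n$-categories.
Restriction from $E_{k+1}$-algebras to $E_k$-algebras is an equivalence
for $k\ge n+2$ in any quasi-category with finite products and
$n$-truncated mapping spaces~\cite[Corollary~5.1.1.7]{HA}, and weak
$n$-categories form such a quasi-category~\cite[\S6]{GH}. By
Lemma~\ref{lem:we}, realization turns this into an equivalence of types.

\subsection{Semisimplicial types}

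The same method applies to other infinitely coherent structures. Let
$\cD_m$ be the maximal Kan complex of semisimplicial objects in $\cS$
with levels $0,\dots,m-1$. Let $M_m\to\cD_m$ be the Kan fibration whose
fiber at such an object is its matching space, the space of boundaries
of $m$-simplices. Put $\SST_m:=R\cD_m$.

\begin{corollary}
  Assume {\normalfont(AC)} and Whitehead's principle. Then
  $\SST_0\simeq1$, and for all $m:\bN$,
  \[
    \SST_{m+1}\simeq(X:\SST_m)\times\bigl(M_m[X]\to\Type\bigr).
  \]
\end{corollary}
\begin{proof}
  To add one level is to give a space over the matching
  space~\cite[\S A.2.9]{HTT}, that is, a map from the matching space to
  $U$. So $\cD_{m+1}$ is equivalent to the fiberwise exponential
  $H\to\cD_m$ of $U$ by $M_m$. Evaluation and Theorem~\ref{thm:hh} give
  maps $H[X]\to(M_m[X]\to\Type)$. They are equivalences at vertices by
  Lemmas~\ref{lem:fibration} and~\ref{lem:exp}, and hence everywhere.
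\end{proof}

\section{Higher groups below the stable range}\label{sec:groups}

We now drop (AC). Fix $n,k\ge0$ and $X:(n,k)\GType$. The fiber of the
forgetful map over $X$ is the type $\Del(X)$ of \emph{deloopings} of
$X$, that is, of pointed, connected types $B$ with
$X\simeq_\pt\Omega B$. We approximate a delooping by attaching cones.

\begin{definition}
  A \emph{stage} $s$ is a connected type $P$, a family $E:P\to\Type$ of
  types merely equivalent to $X$, and a base point in
  $\widetilde P:=(p:P)\times E\,p$. The \emph{initial} stage has $P:=1$
  and $E:=X$.

  An \emph{extension} of $s$ is a pointed type $(Y,y)$ with equivalences
  \[
    \mu_{(p,e)}:(Y,y)\simeq_\pt(E\,p,e)
    \qquad\text{for all }(p,e):\widetilde P.
  \]
  A \emph{completion} of $s$ is a connected type $B$, a family
  $D:B\to\Type$ with contractible total type, a map $f:P\to B$, and an
  identification $E=D\circ f$. We write $\Ext(s)$ and $\Compl(s)$ for
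  the types of these.
\end{definition}

Let $P'$ be the cofiber of $\widetilde P\to P$. By univalence, an
extension $\mu$ is the same as a family $E'$ over $P'$ extending $E$,
together with an element $y$ over the cone point and proofs that $y$
transports to $e$ along the path given by $(p,e)$. Thus it determines a
new stage $s_\mu:=(P',E')$.

The completions of the initial stage are the deloopings of $X$. Indeed,
the base point of $X$ gives a point in the total type of $D$, and this
determines $D$ as the family of paths out of $f(\pt)$.

\begin{lemma}\label{lem:step}
  We have $\Compl(s)\simeq(\mu:\Ext(s))\times\Compl(s_\mu)$.
\end{lemma}
\begin{proof}
  Fix $B$ and $D$. On the right we have $f':P'\to B$, and the family
  $E'$ with its identification with $D\circ f'$ is a contractible pair,
  which we remove. We then unfold $f'$ by the universal property of the
  cofiber. What remains is a map $f:P\to B$, an identification
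  $E=D\circ f$, and a point $(b,y)$ of the total type of $D$ with paths
  to $(f\,p,e)$ for all $(p,e):\widetilde P$. That total type is
  contractible, so the point and the paths form a contractible type.
\end{proof}

\begin{lemma}\label{lem:estimates}
  Let $s$ be a stage such that $\widetilde P$ is $c$-connected, where
  $c\ge-1$.
  \begin{enumerate}
  \item The type $\Ext(s)$ is $(n-c-1)$-truncated.
  \item For every extension, the total type of $s_\mu$ is
    $(c+k+1)$-connected.
  \item If $c\ge n+k+1$, then $\Compl(s)$ is contractible.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For the first claim, let $(p_0,e_0)$ be the base point. The pointed
  type $(Y,y)$ and the equivalence $\mu_{(p_0,e_0)}$ form a contractible
  pair. So $\Ext(s)$ is the type of sections of the family
  \[
    (p,e)\mapsto\bigl((E\,p_0,e_0)\simeq_\pt(E\,p,e)\bigr)
  \]
  that take the base point to the identity. This is a family of
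  $n$-types by~\cite[Corollary~1]{BDR}, and the inclusion of the base
  point is $(c-1)$-connected. Now apply~\cite[Lemma~8.6.1]{Book}.

  For the second, flattening shows that the total type $V$ of $s_\mu$ is
  the pushout of
  \[
    \widetilde P\xleftarrow{\ a\ }\widetilde P\times Y\longrightarrow Y,
    \qquad a\bigl((p,e),x\bigr):=(p,\mu_{(p,e)}x).
  \]
  Note that $a(\blank,y)$ is the identity. If $k\ge1$, then $Y$ is
  connected, so every $a(\blank,x)$ is an equivalence. Then $V$ is the
  join of $\widetilde P$ and $Y$, which is $(c+k+1)$-connected
  by~\cite[Theorem~6.8]{Rijke}. If $k=0$, we note that
  $\widetilde P\to V$ is a pushout of the projection to $Y$, hence
  $c$-connected, and that it is constant with value $y$. Since
  $\widetilde P\to1$ is also $c$-connected, so is $1\to V$. Thus $V$ is
  $(c+1)$-connected.

  For the third, put $N:=n+k+1$. In any completion, $D$ is a family of
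  paths out of a point of $B$. So $B$ is an $N$-type, and the fibers of
  $f$ are merely equivalent to $\widetilde P$. Hence $f$ is the
  $N$-truncation of $P$. Since $\Type^{\le N-1}$ is an $N$-type, $E$
  extends uniquely to a family $D$ over $\trunc P_N$. The total type of
  $D$ is an $N$-type that receives an $N$-connected map from
  $\widetilde P$, so it is contractible.
\end{proof}

We define types $A_m(X)$ for $m\ge1$, together with a stage $s_\alpha$
for each $\alpha:A_m(X)$. Let $A_1(X):=1$, with the initial stage, and
let
\[
  A_{m+1}(X):=(\alpha:A_m(X))\times\Ext(s_\alpha),
  \qquad s_{(\alpha,\mu)}:=(s_\alpha)_\mu.
\]
These play the role of Stasheff's $A_m$-structures. For example,
$A_2(X)$ is the type of coherent $H$-space structures on $X$ whose left
translations are equivalences. Lemma~\ref{lem:step} gives
\begin{equation}\label{eq:del}
  \Del(X)\simeq(\alpha:A_m(X))\times\Compl(s_\alpha).
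\end{equation}

\begin{theorem}\label{thm:groups}
  For $X:(n,k)\GType$ and $m\ge1$, the projection $\Del(X)\to A_m(X)$ is
  $(n+1-m(k+1))$-truncated. Hence, whenever $m(k+1)\ge n+3$,
  \[
    (n,k+1)\GType\simeq\bigl(X:(n,k)\GType\bigr)\times A_m(X).
  \]
\end{theorem}
\begin{proof}
  We use the three parts of Lemma~\ref{lem:estimates}. By the second and
  induction, the total type of $s_\alpha$ is $(j(k+1)-2)$-connected for
  $\alpha:A_j(X)$. By the first, $A_{j+1}(X)\to A_j(X)$ is then
  $(n+1-j(k+1))$-truncated. By the third and~\eqref{eq:del}, we have
  $\Del(X)\simeq A_{m'}(X)$ for all large $m'$. So the projection is a
  finite composite of maps that are all $(n+1-m(k+1))$-truncated.
\end{proof}

For $m=1$ the condition is $k\ge n+2$, and we recover
\cite[Theorem~6]{BDR}. For $m=2$ it is $n\le2k-1$. In this range, one
more delooping is exactly an $H$-space structure on $B^kG$. The results
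of~\cite{Warn1} give this for $n\le k-1$, where such a structure is
unique if it exists. For $k=0$, an $(n+1)$-group is a pointed $n$-type
with an element of $A_{n+3}$.

\section{Conclusion}

We have defined higher monoids in HoTT with the axiom of choice, and we
have determined the truncation level of every forgetful map in their
periodic table. In particular, the stabilization theorem holds without
inverses. The realization functor and the description of higher groups
in Theorem~\ref{thm:groups} need no axioms. None of the results have
been formalized.

We fall short of the statement one would most like to have, which is
Theorem~\ref{thm:stabilization} without (AC). Our method cannot give it.
The surjectivity of $\chi$ in Theorem~\ref{thm:hh} already implies that
every $n$-type is covered by a set, namely by the vertices of a Kan
complex. Without some such assumption, the realization of $\cM_{n,k}$
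sees only monoids that have a presentation by sets. Whether higher
monoids and semisimplicial types can be defined with no axioms remains
open. Our results do show that a proof of impossibility would have to
use a model in which choice or Whitehead's principle fails.

\begin{thebibliography}{99}\small

\bibitem{AFS} A.~Allioux, E.~Finster and M.~Sozeau.
Types are internal $\infty$-groupoids. LICS 2021. arXiv:2105.00024.

\bibitem{Altenkirch} T.~Altenkirch.
Any colour you like, as long as it's UIP: Semi-simplicial types from
weakenings and thinnings. 2026. arXiv:2610.29585.

\bibitem{ACKS} D.~Annenkov, P.~Capriotti, N.~Kraus and C.~Sattler.
Two-level type theory and applications. arXiv:1705.03307.

\bibitem{BD} J.~C.~Baez and J.~Dolan.
Higher-dimensional algebra and topological quantum field theory.
\emph{J. Math. Phys.} 36 (1995).

\bibitem{Batanin} M.~Batanin.
An operadic proof of Baez--Dolan stabilization hypothesis.
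arXiv:1511.09130.

\bibitem{BDH} G.~Baumslag, E.~Dyer and A.~Heller.
The topology of discrete groups. \emph{J. Pure Appl. Algebra} 16 (1980).

\bibitem{Buchholtz} U.~Buchholtz.
Higher structures in homotopy type theory. arXiv:1807.02177.

\bibitem{BCFR} U.~Buchholtz, J.~D.~Christensen, J.~G.~T.~Flaten and E.~Rijke.
Central H-spaces and banded types. arXiv:2301.02636.

\bibitem{BDR} U.~Buchholtz, F.~van Doorn and E.~Rijke.
Higher groups in homotopy type theory. LICS 2018. arXiv:1802.04315.

\bibitem{BJR} U.~Buchholtz, T.~de Jong and E.~Rijke.
Epimorphisms and acyclic types in univalent foundations.
arXiv:2401.14106.

\bibitem{GH} D.~Gepner and R.~Haugseng.
Enriched $\infty$-categories via non-symmetric $\infty$-operads.
\emph{Adv. Math.} 279 (2015).

\bibitem{GJ} P.~G.~Goerss and J.~F.~Jardine.
\emph{Simplicial Homotopy Theory}. Birkh\"auser, 1999.

\bibitem{HM} P.~de la Harpe and D.~McDuff.
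Acyclic groups of automorphisms. \emph{Comment. Math. Helv.} 58 (1983).

\bibitem{KT} D.~M.~Kan and W.~P.~Thurston.
Every connected space has the homology of a $K(\pi,1)$.
\emph{Topology} 15 (1976).

\bibitem{KL} K.~Kapulkin and P.~L.~Lumsdaine.
The simplicial model of univalent foundations (after Voevodsky).
\emph{J. Eur. Math. Soc.} 23 (2021).

\bibitem{KS} A.~Kolomatskaia and M.~Shulman.
Displayed type theory and semi-simplicial types. arXiv:2311.18781.

\bibitem{HTT} J.~Lurie.
\emph{Higher Topos Theory}. Princeton University Press, 2009.

\bibitem{HA} J.~Lurie. \emph{Higher Algebra}. September 2017.

\bibitem{Maunder} C.~R.~F.~Maunder.
A short proof of a theorem of Kan and Thurston.
\emph{Bull. London Math. Soc.} 13 (1981).

\bibitem{RW} O.~Randal-Williams.
`Group-completion', local coefficient systems and perfection.
\emph{Q. J. Math.} 64 (2013).

\bibitem{Rijke} E.~Rijke. The join construction. arXiv:1701.07538.

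\bibitem{SDR} K.~Sojakova, F.~van Doorn and E.~Rijke.
Sequential colimits in homotopy type theory. LICS 2020.

\bibitem{Stasheff} J.~D.~Stasheff.
Homotopy associativity of $H$-spaces, I.
\emph{Trans. Amer. Math. Soc.} 108 (1963).

\bibitem{Book} The Univalent Foundations Program.
\emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
Institute for Advanced Study, 2013.

\bibitem{Wagoner} J.~B.~Wagoner.
Delooping classifying spaces in algebraic $K$-theory.
\emph{Topology} 11 (1972).

\bibitem{Warn1} D.~W\"arn.
Eilenberg--MacLane spaces and stabilisation in homotopy type theory.
arXiv:2301.03685.

\bibitem{Warn2} D.~W\"arn. Path spaces of pushouts. arXiv:2402.12339.

\end{thebibliography}
\end{document}
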